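# UV-Finite Quantum Gravity with d+2 Derivatives in Every Even Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higher derivative gravity can be freed from UV-divergences by adding operators known as killers. In a general even dimension d, the existing constructions use more than 2d derivatives, so that only the first loop diverges. We prove that d+2 derivatives suffice. This is the lowest order at which the theory is super-renormalizable. For every even d ≥ 4 and every even order N ≥ d+2, there is a local, purely metric theory whose beta functions all vanish to all loop orders, including those of the Euler term and of the Newton and cosmological constants. Its bare couplings can be chosen without poles in dimensional regularization. For d ≥ 6 the theory with d+2 derivatives can also have a positive Newton constant and no tachyons.

## 1. Introduction

The vanishing of beta functions is the first requirement for conformal symmetry in quantum gravity [1]. Einstein's theory is far from meeting it, since it diverges on-shell at two loops [2]. Four derivatives make gravity renormalizable in four dimensions [3]. More generally, a theory with N > d derivatives in d dimensions is super-renormalizable [4], and one may then try to cancel the remaining divergences by tuning couplings.

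This programme goes back to Kuz'min [5] and was developed by Modesto and Rachwał with killer operators [6–8]. The finite theory of Ref. [1] has N ≥ 10 in d = 4. In general even dimension the same method is applied for N > 2d, where higher loops converge by power counting, and it rests on the non-degeneracy of a linear system for the killers. Further progress has concerned four dimensions. The beta functions of six-derivative gravity were computed in [9], and cubic killers cancelling them were given in [10]. Cancellations for non-local form-factors were found in [11].

Here we reach the threshold of super-renormalizability in every even dimension.

**Theorem.** *Let d ≥ 4 and N ≥ d+2 be even. There is a real local action for the metric, with N derivatives and couplings polynomial in ħ, such that:*

1. *all beta functions of minimal subtraction vanish to all loop orders;*
2. *in d−ε dimensions, the bare couplings can be chosen regular at ε = 0 so that the Green functions have no UV poles.*

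*For d ≥ 6 and N = d+2, and for small ħ, the action can also have zero cosmological constant, a positive Newton constant and no tachyons.*

For example, the required order drops from 14 to 8 in six dimensions, and from 22 to 12 in ten. The case d = 4, N = 6 is essentially that of [10], and we give a short independent proof of it. The main new case is N = d+2 with d ≥ 6. There the usual killers do not act at all, and divergences occur up to d/2+1 loops.

Three ingredients have precedents. The linear effect of lower derivative terms on the Newton and cosmological beta functions is known from [4,12]. Couplings depending on ε were used by Kazakov in supersymmetric theories [13]. Our non-resonance condition is an analogue of the one that excludes polynomial first integrals of homogeneous vector fields [14].

Section 2 reduces finiteness to a one-loop problem, and Section 3 solves it for N ≥ d+4. Sections 4–7 treat N = d+2. Section 8 completes the construction.

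## 2. Infinities at All Loop Orders

We work in Euclidean signature, with d = 2n and $\Delta=-\nabla^2$. The Weyl tensor is denoted by $C$. The *weight* of a term is its number of derivatives of the metric. Let $\mathcal O_w$ be the space of parity-even scalars of weight w, polynomial in the curvature and its covariant derivatives, modulo divergences of polynomial vectors. The Euler density is a non-zero element of $\mathcal O_d$. The action is

$$S=\frac1\hbar\int d^dx\sqrt g\sum_{w=0,2,\dots,N}\mathcal L_w,\qquad \mathcal L_w\in\mathcal O_w,\qquad N=d+\delta. \tag{1}$$

We keep the coefficients of $C\Delta^{N/2-2}C$ and $R\Delta^{N/2-2}R$ fixed. Up to longitudinal terms, they give the UV propagator

$$\Pi=\frac{\xi_2P^{(2)}+\xi_0P^{(0)}}{k^N},\qquad \xi_2>0>\xi_0,$$

where $P^{(2)}$ and $P^{(0)}$ are the transverse spin projectors.

We use the standard renormalization theory of these models [4,15]. In a background gauge with a gauge-fixing term of order N, graphs with external ghosts or BRST sources have degree of divergence at most $1-\delta<0$. The counterterms are then local covariant functionals of the metric, polynomial in the subleading couplings, and the fields are not renormalized. There are no evanescent counterterms, because scalars of weight at most d obey no dimension-dependent identities [16].

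An L-loop graph with vertices of weights $w_v$ contributes to the beta function $\beta_w\in\mathcal O_w$ only if

$$d-w=\delta\,(L-1)+\sum_v(N-w_v). \tag{2}$$

Therefore

$$\beta_d=\hbar\,B(\mathcal L_N),\qquad \beta_w=\hbar\left(\Lambda_w\mathcal L_{w+\delta}+F_w\right)\quad(w<d). \tag{3}$$

Here $B$ and the linear maps $\Lambda_w:\mathcal O_{w+\delta}\to\mathcal O_w$ are one-loop quantities depending only on $\mathcal L_N$. The remainder $F_w$ contains all higher loops and depends only on ħ and on terms of weight above $w+\delta$. We write $\Lambda_d$ for the derivative of $B$.

**Lemma 1.** *If $B(\mathcal L_N)=0$ and all $\Lambda_w$, $w\le d$, are onto, then statements 1 and 2 of the Theorem hold.*

*Proof.* Solve $\beta_w=0$ for $\mathcal L_{w+\delta}$, successively for $w=d-2,\dots,0$. By (2), each $\mathcal L_w$ can be taken polynomial in ħ, of degree at most $(N-w)/\delta$. This proves statement 1.

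In d−ε dimensions $\mu\,d\hbar/d\mu=-\varepsilon\hbar$. The bare couplings are thus constant along solutions of

$$-\varepsilon\,\frac{d\mathcal L_w}{d\hbar}=\frac{\beta_w}{\hbar}, \tag{4}$$

and they equal the values of the solution at ħ = 0. For polynomials of the above degrees, (4) is a finite system of equations for their coefficients. We have just solved it at ε = 0. Its Jacobian there is block triangular with diagonal blocks $\Lambda_w$, hence onto.

The implicit function theorem gives a solution analytic in ε. Its bare couplings are regular. The Green functions computed from them equal the renormalized ones, whose couplings are also regular, so they have no poles. ∎

## 3. Killers above the Threshold

Let $\mathcal J_a$ be the span of the components of $\partial^a\mathrm{Riem}$, linearized around flat space. We call its elements *jets*. Let $\mathcal P$ be the polynomial algebra generated by all jets.

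The *degree* of a term is its number of curvature factors. Modulo higher degrees, every term is represented by an O(d)-invariant element of $\mathcal P$. To prove that $\Lambda_w$ is onto, it suffices to do so degree by degree, since errors of higher degree can be removed afterwards.

The second variation of a term of degree s retains at least s−2 curvatures. Hence

$$\text{a one-loop graph with vertices of degrees } s_j \text{ has degree at least } \textstyle\sum_j(s_j-2). \tag{5}$$

Suppose that δ ≥ 4. The part of $\Lambda_w$ that lowers the degree by two is a flat-space tadpole. It acts on $\mathcal P$ as

$$\tfrac12\sum_{A,B}c_{AB}\,\frac{\partial^2}{\partial Z_A\,\partial Z_B},$$

where the $Z_A$ are a basis of jets and $c_{AB}$ is the logarithmic divergence of $\langle Z_AZ_B\rangle$. This operator has constant coefficients. It is non-zero, because the coefficient of the pair $(R,\Delta^{\delta/2-2}R)$ is a non-zero multiple of $\xi_0$.

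In the Fischer scalar product, $\partial/\partial Z_A$ is adjoint to multiplication by $Z_A$. The adjoint of our operator is therefore multiplication by a non-zero polynomial, which is injective. So the operator is onto, also on invariants of each weight and degree. Thus every $\Lambda_w$ is onto.

The space $\mathcal O_d$ contains only degrees r ≥ 2. By (5), the degree-r part of $B$ is the above operator applied to the degree-(r+2) part of $\mathcal L_N$, plus a function of the parts of lower degree. We can solve $B=0$ successively in r. Lemma 1 now proves the Theorem for N ≥ d+4.

## 4. Killers at the Threshold

Let δ = 2. Until Section 8 we assume d ≥ 6 and put $M=n-2\ge1$.

The tadpole of two jets now has an integrand of degree at least 2−d, so it has no logarithm. The killers of Section 3 are useless, and $\Lambda_w$ lowers the degree by at most one.

Let $V$ be the cubic part of $\mathcal L_N$. For $Z\in\mathcal J_a$ and $Z'\in\mathcal J_{a'}$, let $\langle Z,Z'\rangle_V$ be the logarithmic divergence of the flat-space bubble that joins the product $ZZ'$ to the vertex $V$. The third leg of $V$ is a background curvature, and by power counting $\langle Z,Z'\rangle_V\in\mathcal J_{a+a'}$. Only the transverse part of Π enters. Define

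$$L_V=\tfrac12\sum_{A,B}\langle Z_A,Z_B\rangle_V\,\frac{\partial^2}{\partial Z_A\,\partial Z_B}. \tag{6}$$

The part of $\Lambda_w$ that lowers the degree by one is a non-zero constant times $L_V$, plus an operator independent of $V$. We shall take $V$ large, so the latter need not be computed.

The quadratic part of $\mathcal O_d$ is two-dimensional. We use as coordinates its values on conformally flat and on transverse traceless (TT) plane waves. Let $\mathcal B(V,V')=(\mathcal B_0,\mathcal B_2)$ be the class of $L_VV'$ in this space. It is symmetric, being the bubble with vertices $V$ and $V'$. Put $\mathcal Q(V)=\mathcal B(V,V)$.

The quadratic part of $B$ is a non-zero multiple of $\mathcal Q(V)$ plus an affine function of $V$. Our task is to find a zero of $\mathcal Q$ at which $L_V$ is onto.

Define $DZ=\langle R,Z\rangle_V$ and extend $D$ to $\mathcal P$ as a derivation. Covariance gives

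$$DR=\lambda R,\qquad \langle R,\partial_\mu\partial_\nu R\rangle_V=\kappa\,\Delta R_{\mu\nu}+\text{jets of }R,$$

with λ and κ linear in $V$. From (6),

$$L_V(R^{m+1}O)=(m+1)\,R^m\left(\tfrac m2\lambda+D\right)O+R^{m+1}L_VO. \tag{7}$$

We need one fact from representation theory. Let $\mathcal J^R_a\subset\mathcal J_a$ consist of the jets of $R$. Then $\mathcal J_a/\mathcal J_a^R$ is multiplicity-free under O(d).

To see this, note that a jet vanishing on all TT waves $\tau_{\mu\nu}$ is a rational function of $p$ times $p\tau p-p^2\,\mathrm{tr}\,\tau$. The coefficients of this last form have no common factor, so the function is polynomial and the jet lies in $\mathcal J_a^R$. The quotient thus embeds in the representation induced from the spin-2 representation of O(d−1). That representation is multiplicity-free by the branching rule.

Let $\mathcal N_a$ be the further quotient by the jets of $\Delta R_{\mu\nu}$. Lift it equivariantly to $\mathcal J_a$, apply $D$, and project back. On each irreducible component α the result is a number $\mu_\alpha(V)$, linear in $V$.

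**Lemma 2.** *$L_V$ is onto modulo total derivatives, in all positive degrees and weights at most d, provided that:*

- *(a) for each m ≥ 1, the operator $\frac m2\lambda+D$ is invertible on $\mathcal P/(R)$ in weights at most d−2m;*
- *(b) κ ≠ 0;*
- *(c) no non-empty sum of the $\mu_\alpha$, over factors of total weight at most d, vanishes.*

*Proof.* By (7) and (a), descending induction on m shows that the image contains the ideal $(R)$. After integration by parts, it contains every term with a jet of $R$.

Modulo such terms,

$$L_V(T^{\mu\nu}R\,\partial_\mu\partial_\nu R)=\kappa\,T^{\mu\nu}\Delta R_{\mu\nu}.$$

By (b) and integration by parts, the image contains every term with a jet of $\Delta R_{\mu\nu}$.

The remaining quotient is the polynomial algebra on the $\mathcal N_a$. There $L_V(RO)=DO$, which is invertible by (c). All these maps commute with O(d), so invariants have invariant preimages. ∎

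## 5. Scalar Loops

Let $p=k+q$ be the background momentum, and put $K=k^2$, $Q=q^2$, $P=p^2$. The Gram determinant $G=PQ-(p\cdot q)^2$ is a symmetric polynomial in $K,Q,P$.

A vertex made of three jets of $R$ is a symmetric homogeneous polynomial $W(K,Q,P)$ of degree M. The jets of $R$ are spanned by $Q^i(\zeta\cdot q)^lR$, with ζ a complex null vector. We call $(i,l)$ the *type* of such a jet and $\eta=i+\lfloor l/2\rfloor$ its *level*.

The propagator of $R$ is proportional to $\xi_0/K^{M+1}$. Up to a common factor, the eigenvalues of $D$ are given by

$$\lambda_{il}(W)\,P^i(\zeta\cdot p)^l=\mathrm{res}\int\frac{d^dq}{\pi^n}\,\frac{W\,Q^i(\zeta\cdot q)^l}{(KQ)^{M+1}},$$

where res is the coefficient of the logarithm of the squared cut-off.

Take a monomial $G^jK^AQ^BP^c$ of degree M, and put $\alpha=M+1-A$ and $\beta=M+1-B-i$. If β ≤ 0 there is no logarithm. Otherwise, with $q=xp+q'$,

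$$\frac1{K^\alpha Q^\beta}=\int_0^\infty\! d\sigma\int_0^1\! dx\;\frac{\sigma^{\alpha+\beta-1}x^{\alpha-1}(1-x)^{\beta-1}}{\Gamma(\alpha)\Gamma(\beta)}\;e^{-\sigma[q'^2+x(1-x)P]}. \tag{8}$$

We have $G=Pq_\perp'^2$, where ⊥ denotes the part orthogonal to $p$. With $\nu=n-\frac12$, the Gaussian average is

$$\left\langle (q_\perp'^2)^je^{\theta\zeta\cdot q'}\right\rangle=\sigma^{-j}\sum_{h=0}^j\binom jh(\nu+h)_{j-h}\left(-\frac{\theta^2(\zeta\cdot p)^2}{4\sigma P}\right)^h .$$

Extracting the coefficient of $d\sigma/\sigma$ gives

$$\lambda_{il}=(-1)^{i-c-j}\sum_h\binom jh\frac{(\nu+h)_{j-h}\;l!}{4^h(l-2h)!\,e!}\;\frac{\Gamma(\alpha+l-2h+e)\,\Gamma(\beta+e)}{\Gamma(\alpha)\Gamma(\beta)\Gamma(\alpha+\beta+l-2h+2e)}. \tag{9}$$

Here $e=h+i-c-j$, and the sum runs over $0\le h\le\min(j,l/2)$ with $e\ge0$. All terms have the same sign. Consequently

$$\lambda_{il}\ne0\iff c\le i,\quad j+c\le\eta,\quad B+i\le M; \qquad\text{its sign is then }(-1)^{i-c-j}. \tag{10}$$

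**Lemma 3.** *Let m ≥ 1, and consider s ≥ 0 factors of types $(i_b,l_b)\ne(0,0)$ with*

$$2m+\sum_b(2+2i_b+l_b)\le d .$$

*Then $E=\frac m2\lambda_{00}+\sum_b\lambda_{i_bl_b}$ does not vanish for all symmetric $W$.*

*Proof.* If s ≤ 1, take $W=K^M+Q^M+P^M$. Then $\lambda_{00}=2/(M+1)!$. The only possible negative contribution to $(M+1)!\,\lambda_{il}$ comes from $K^M$ with $i$ odd. Its modulus is $\binom Mi\big/\binom{M+1+i+l}{i+l}<1$, so $E>0$.

Let s ≥ 2, which forces M ≥ 2. Let H be the highest level, and let t factors have this level. If H = 0, all contributions are positive on $(K+Q+P)^M$. Suppose therefore that H ≥ 1. For $0\le u\le H$ and $2H+u\le M$, put

$$W_u=G^{H-u}(KQP)^u(K+Q+P)^{M-2H-u}.$$

By (10), only factors of level H with $i\ge u$ contribute to $E(W_u)$. Each contributes a non-zero amount of sign $(-1)^{H-i}$.

*Case t ≥ 3.* The weight bound gives $3H\le M-2$. Take $u$ to be the largest $i$ at level H. All contributions then have one sign.

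*Case t = 2.* Now $2H\le M-1$, so $W_0$ and $W_1$ are both defined. If the two factors have the same $i$, use $W_0$. Otherwise put $T=n+2H$, $h=H-i$ and $\chi=l-2h\in\{0,1\}$. Only one value of $h$ survives in (9). Summing over the monomials of $W_u$,

$$\lambda_{il}(W_u)=(-1)^h\,2^{M-2H-u}\binom{H-u}{h}\frac{(\nu+h)_{H-u-h}\;l!}{4^h\,\Gamma(T-u-i)}\left[\frac{T-u}{2(T-u-i)}\right]^\chi .$$

Hence

$$\frac{\lambda_{il}(W_1)}{\lambda_{il}(W_0)}=\frac{i(T-1-i)+\chi\,i^2/T}{2H(\nu+H-1)}.$$

For $0\le i\le H$, successive values of $i(T-1-i)$ increase by at least n, while $i^2/T<n$. The two factors therefore have different ratios, and $E$ cannot vanish on both $W_0$ and $W_1$.

*Case t = 1.* If $2H\le M$, use $W_0$. If $2H>M$, the weight bound gives $H\le M-1$, and all other levels are at most $M-1-H<\lfloor M/2\rfloor$. Take

- $W=G^{M/2}$, if M is even;
- $W=G^{(M-1)/2}(K+Q+P)$, if M is odd and the top factor has $i=0$;
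- $W=G^{(M-3)/2}KQP$, if M is odd and the top factor has $i\ge1$.

By (10), only the top factor contributes, with terms of one sign. ∎

Condition (b) also involves a scalar loop. Take

$$X=R^{\mu\nu}R\,\partial_\mu\partial_\nu\Delta^{M-1}R .$$

On a TT background, $\langle R,\partial_\mu\partial_\nu R\rangle_X$ is proportional to

$$\mathrm{res}\int d^dq\;\frac{q_\mu q_\nu\,q^\rho q^\sigma R_{\rho\sigma}\,(K^{M-1}+Q^{M-1})}{(KQ)^{M+1}} .$$

In (8), the four momenta average to $R_{\mu\nu}/(2\sigma^2)$. Both terms have $\alpha+\beta=n+1$, and each gives a negative multiple of $PR_{\mu\nu}$. Thus

$$\kappa(X)\ne0. \tag{11}$$

## 6. Tensor Loops

**Lemma 4.** *If $|\xi_0/\xi_2|$ is small enough, there is a vertex for which all $\mu_\alpha$ of weight at most d are non-zero and have the same sign.*

*Proof.* The dual of $\mathcal N_a$ consists of the linearized curvatures that are homogeneous polynomials of degree $a$ in the position $y$, with $R=0$ and $\Delta R_{\mu\nu}=0$. Up to a constant, the transpose of $D$ sends such a background to the curvature of $F$. Here $F_{\mu\nu}(y)$ is the coefficient of $\log y^2$ in $\langle R(0)\,h_{\mu\nu}(y)\rangle$, at first order in the background.

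We use $\langle R(0)R(y)\rangle\propto\xi_0/y^2$. We also use, for a harmonic polynomial $Y$ of degree $l$,

$$\partial^2(y^{2s}Y)=4s(s+l+n-1)\,y^{2s-2}Y, \tag{12}$$

together with the derivative of this identity with respect to $s$.

First take $V_1=R\,R^{\mu\nu}\Delta^MR_{\mu\nu}$. Its eigenvalues have the form $\xi_0\xi_2\mu'+\xi_0^2\mu''$, and we compute $\mu'$. The background Ricci tensor $\rho_{\mu\nu}$ is harmonic and TT. The correlator is proportional to $\Delta^{-2}P^{(2)}(\rho/y^2)$, which up to a gauge transformation equals

$$(\partial^2)^{-2}\,\frac{\rho_{\mu\nu}}{y^2}+\frac{\delta_{\mu\nu}}{d-1}\,(\partial^2)^{-3}\,\frac{8\,y\rho y}{y^6}.$$

The polynomial $y\rho y$ is harmonic. So (12) gives

$$F_{\mu\nu}=c_a\left[y^2\rho_{\mu\nu}+\frac{\delta_{\mu\nu}\,y\rho y}{(d-1)(a+n+1)}\right],\qquad c_a=\frac1{16(a+n)(a+n-1)}.$$

Write $\rho=\rho_{\mu\nu}u^\mu u^\nu$, $E_+=y\cdot\partial_u$ and $E_-=u\cdot\partial_y$. The Ricci tensor of $F$ is

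$$-c_a\left[d+2a-E_-E_++\frac{(d-2)\,E_-^2E_+^2}{4(d-1)(a+n+1)}\right]\rho, \tag{13}$$

which is again harmonic and TT. The operators $E_\pm$ are mutually adjoint and generate sl(2). Since ρ is quadratic in $u$, the possible eigenvalues of $E_-E_+$ are $0$, $a$ and $2a+2$.

The bracket in (13) is therefore at least d−2 > 0. For small $|\xi_0/\xi_2|$, the vertex $V_1$ thus has non-zero eigenvalues of one sign on all components with non-zero Ricci tensor. On Ricci-flat backgrounds it gives zero.

Next take $V_2=R\,C\cdot\Delta^MC$ and a Ricci-flat background $C$. The correlator is proportional to

$$(\partial^2)^{-3}\,\partial^\alpha\partial^\beta\,\frac{C_{\mu\alpha\nu\beta}}{y^2}=(\partial^2)^{-3}\,\frac{8\,C_{\mu\alpha\nu\beta}\,y^\alpha y^\beta}{y^6}.$$

The numerator is harmonic. It equals $-4(a+2)(a+3)$ times the background metric perturbation in normal coordinates. By (12), the eigenvalue is an $a$-independent non-zero multiple of

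$$\frac{(a+2)(a+3)}{(a+n+1)(a+n)(a+n-1)}.$$

Adding to $V_1$ a small multiple of $V_2$, with the appropriate sign, proves the lemma. ∎

From now on, for d ≥ 6, we fix such a ratio $\xi_0/\xi_2<0$.

## 7. Killing the Two-Point Function

It remains to meet the conditions of Lemma 2 on the zero set of $\mathcal Q$. Consider

$$V_*=(\Delta^MR)\,C^2,\qquad V_2=R\,C\cdot\Delta^MC,\qquad V_3=R\,(\partial C)\cdot\Delta^{M-1}(\partial C),$$

where $\partial C$ is the divergence of the Weyl tensor.

**Lemma 5.** *$\mathcal Q(V_*)=0$, and the vectors $\mathcal B(V_*,V_2)$ and $\mathcal B(V_*,V_3)$ are linearly independent.*

*Proof.* Let the two tensor legs have momenta $p,q$ and TT polarizations $\tau,\tau'$. Put $z=\hat p\cdot\hat q$. Then

$$\frac{C\cdot C'}{PQ}=\Big(z^2-\frac1{d-2}\Big)\tau\cdot\tau'-2z\,\hat q\tau\tau'\hat p+(\hat q\tau\hat q)(\hat p\tau'\hat p),$$

$$\frac{\partial C\cdot\partial C'}{(PQ)^{3/2}}\propto z\,\tau\cdot\tau'-\hat q\tau\tau'\hat p .$$

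Classify the normalized polarizations by their spin under the rotations fixing $p$ and $q$. Both forms are then diagonal, with the following entries.

| Spin | Multiplicity | First form | Second form |
|---|---|---|---|
| 2 | $d(d-3)/2$ | $z^2-\frac1{d-2}$ | $z$ |
| 1 | $d-2$ | $\frac{d-3}{d-2}\,z$ | $\frac{1+z^2}2$ |
| 0 | $1$ | $\frac{d-3}{d-2}$ | $z$ |

Sum over polarizations the square of the first form, and the product of the two forms. Normalized to 1 at z = 1, these sums are

$$\Sigma(z)=\frac{d(d-2)z^4-6z^2+3}{(d-3)(d+1)}\qquad\text{and}\qquad z^3 .$$

On a scalar background, the bubble of two vertices $V_*$ falls off as $Q^{-2M-2}$ and converges. On a TT background, its integrand is proportional to $K^{M-1}\Sigma(z)/Q^{M+1}$. This contains no power of $Q$ below $-M-1$, whereas a logarithm needs the power $-M-2$. Hence $\mathcal Q(V_*)=0$.

Now replace one vertex by $V_2$ or $V_3$. On a scalar background the bubble is exactly logarithmic and is evaluated at z = 1. With the above normalizations, it has the same non-zero value in both cases. On a TT background the two integrands are, up to a common factor,

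$$\frac{P^2(P^M+Q^M)\,\Sigma(z)}{K\,Q^{M+1}},\qquad \frac{P^{5/2}(P^{M-1}+Q^{M-1})\,z^3}{K\,Q^{M+1/2}} .$$

Expand $1/K=\sum_jP^{j/2}Q^{-1-j/2}U_j(z)$ in Chebyshev polynomials of the second kind. Writing $\langle\cdot\rangle$ for the average over $S^{d-1}$, we must show that

$$\mathcal D=\langle\Sigma\,(1+U_{2M})\rangle-\langle z^3(U_1+U_{2M-1})\rangle\ne0 .$$

For $j\ge0$ we have

$$u_j:=\langle U_{2j}\rangle=(-1)^j\prod_{s=1}^j\frac{M+1-s}{M+1+s},$$

and $U_{-2}=-1$. The recursion $2zU_j=U_{j+1}+U_{j-1}$ then yields

$$\langle z^2U_{2M}\rangle=\frac{1-2M}4\,u_M,\qquad \langle z^4U_{2M}\rangle=\frac{2M^2-7M+2}{16}\,u_M,$$

$$\langle z^3U_{2M-1}\rangle=\frac{M(2M-5)}8\,u_M .$$

Also $\langle z^2\rangle=1/d$, $\langle z^4\rangle=3/(d(d+2))$ and $u_M=(-1)^M/\binom{2M+1}M$. Altogether,

$$8(2M+1)\,\mathcal D=\frac{12}{(M+2)(M+3)}-u_M\,(2M^3-2M^2-5M-4).$$

Thus $\mathcal D=0$ would require

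$$12\binom{2M+1}M=(-1)^M(M+2)(M+3)(2M^3-2M^2-5M-4).$$

The right side is negative for M = 2 and for odd M ≥ 3. For M = 1, 4, 6 the two sides are (36, 108), (1512, 3024) and (20592, 23472).

For M ≥ 8 the right side is below $2M^3(M+2)(M+3)$. This bound is smaller than the left side at M = 8. At each further step it grows by a factor less than 2, while the left side grows by a factor greater than 3. So $\mathcal D\ne0$. ∎

Near $V_*$, the zero set of $\mathcal Q$ is therefore a connected real analytic manifold $\mathcal Z$, on which $d\mathcal Q$ is onto.

**Lemma 6.** *Some point of $\mathcal Z$ satisfies (a), (b) and (c).*

*Proof.* The conditions ask that finitely many polynomials be non-zero. It suffices to show that none of them vanishes identically on $\mathcal Z$.

Every vertex $Y$ containing two jets of $R$ is tangent to $\mathcal Z$ at $V_*$. Indeed, $\langle C,C\rangle_Y=0$, because jets of $R$ do not propagate into $C$. Also $\langle\Delta^MR,C\rangle_Y=0$, because no Weyl tensor is linear in the jets of $R$. Hence $\mathcal B(V_*,Y)=0$.

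The values $\mathcal Q(Y)$ span $\mathbb R^2$. For vertices $W$ with three jets of $R$ we have $\mathcal Q_2=0$, while

$$L_W(R^2\Delta^MR)=(\lambda_{00}+2\lambda_{M0})\,R\Delta^MR .$$

By Lemma 3, $\mathcal Q_0$ is not identically zero on them. By (11), $\mathcal B_2(X,X')\neq0$ for $X'=(\Delta^{M-1}R^{\mu\nu})R\,\partial_\mu\partial_\nu R$. So $\mathcal Q_2(Y)\ne0$ for some $Y$.

It follows that $\mathcal Z$ lies in no hyperplane through the origin. To see this, suppose that a linear form $E$ vanishes on $\mathcal Z$. It then vanishes on the tangent space, so $E=2\,\omega\cdot\mathcal B(V_*,\cdot)$ for some $\omega\in\mathbb R^2$. Along a curve $V_*+tY+t^2Y'+\dots$ in $\mathcal Z$ we have $2\mathcal B(V_*,Y')=-\mathcal Q(Y)$. Hence $0=E(Y')=-\omega\cdot\mathcal Q(Y)$ for all $Y$ as above. This forces ω = 0.

Conditions (b) and (c) concern linear forms, and these are non-zero by (11) and Lemma 4. They therefore do not vanish identically on $\mathcal Z$.

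For (a), restrict to vertices $W+U$. Here $W$ has three jets of $R$, and $U$ has one jet of $R$ and two of $C$. This subspace contains $V_*$, $V_2$ and $V_3$. It thus meets $\mathcal Z$ in a manifold through $V_*$, to which every $W$ is tangent.

On this subspace $D$ preserves $\mathcal J_a^R$ and acts there with eigenvalues $\lambda_{il}(W)$. On the multiplicity-free quotient $\mathcal J_a/\mathcal J_a^R$, its eigenvalues are linear forms in $U$. Each determinant in (a) is consequently a product of linear forms $E(W)+E'(U)$, with $E$ as in Lemma 3. Each factor has a non-zero derivative along some tangent direction $W$, so the product is not identically zero. ∎

## 8. The Finite Theory

**Dimensions d ≥ 6.** Let $V^\circ$ be given by Lemma 6, and put $V=t(V^\circ+Y)$. After division by $t^2$, the quadratic part of the equation $B=0$ reads

$$\mathcal Q(V^\circ+Y)=O(1/t),$$

with a right side polynomial in $Y$ and $1/t$. Since $d\mathcal Q$ is onto, there is a real solution $Y=O(1/t)$ for large $t$.

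After division by $t$, the degree-lowering parts of the $\Lambda_w$ tend to a non-zero multiple of $L_{V^\circ}$. By Lemma 2 they are onto for large $t$. Thus $\Lambda_w$ is onto for $4\le w\le d$, using only terms of degree at least three.

For r ≥ 3, the bound (5) shows that the degree-r part of $B$ is this surjective operator applied to the degree-(r+1) part of $\mathcal L_N$, plus a function of the parts of lower degree. We solve for r = 3, …, n in turn and obtain $B=0$.

The weights 0 and 2 remain. The flat Hessian of the Einstein term is proportional to $k^2\,(P^{(2)}-(d-2)P^{(0)})$. Therefore

$$\Lambda_0R\;\propto\;(d-2)\left[\tfrac{d+1}2\,\xi_2-\xi_0\right]\ne0. \tag{14}$$

On a sphere of scalar curvature $\bar R$, the Gauss–Bonnet term has the Hessian of $\frac{2(d-3)(d-4)}{d(d-1)}\bar R\,R$ plus a cosmological term. By (2), the latter produces no divergence. So (14) also implies $\Lambda_2(\mathrm{GB})\ne0$. Lemma 1 now applies.

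**The spectrum.** This construction leaves free all lower terms $C\Delta^jC$ and $R\Delta^jR$. Write the inverse propagators as

$$\frac{k^2}{\xi_s}\prod_{i=1}^n(k^2+m_{s,i}^2),\qquad s=0,2 .$$

The common Einstein term imposes $\prod_i m_{0,i}^2=-(d-2)(\xi_0/\xi_2)\prod_i m_{2,i}^2$. The only other restriction is $\beta_0=0$, which at leading order in ħ reads

$$\tfrac{(d+1)(d-2)}2\sum_im_{2,i}^{d}+\sum_im_{0,i}^d=0 .$$

For each spin, choose as squared masses a pair $r_se^{\pm i\pi/n}$ and n−2 distinct positive numbers whose n-th powers sum to $2r_s^n$. Both sums then vanish. A relative rescaling of the two sets meets the product condition.

The Newton constant is positive, and all squared masses have positive real part. Higher loops shift the Einstein coefficient by $O(\hbar)$ and leave the other terms of the propagator unchanged. These properties therefore persist for small ħ. The cosmological constant enters no beta function, and we set it to zero.

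**Dimension d = 4.** Now $\mathcal O_4$ is spanned by $C^2$, $S^2$ and $R^2$, where $S$ is the traceless Ricci tensor. With $\mathrm{GB}=C^2-2S^2+R^2/6$, take

$$V=x\,C^{\mu\alpha\nu\beta}S_{\mu\nu}S_{\alpha\beta}+y\,C^3+z\,S^3+u\,R^3+v\left(R\,\mathrm{GB}-\tfrac19R^3\right).$$

The $R^2$ component of $B$ and the map $\Lambda_2$ can both be read off on a sphere, where the first three terms have zero Hessian. To second order in fluctuations, the last bracket equals

$$\bar R\,\mathrm{GB}-\tfrac16\bar R^2(R-\bar R)-\tfrac19\bar R^3,$$

so it acts as an Einstein term. By (2) it does not affect $\Lambda_2$. By (14) it shifts the $R^2$ divergence linearly, with non-zero slope.

The quantity $\Lambda_2R^2$ is affine in $u$, with slope proportional to $\lambda_{00}\ne0$. We choose $u$ so that $\Lambda_2R^2\ne0$, and then $v$ so that the $R^2$ divergence vanishes.

The parts of the $C^2$ and $S^2$ divergences quadratic in $(x,y,z)$ are proportional to angular averages of

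$$\xi_2^2\,\|H_{22}\|^2+2\xi_2\xi_0\,\|H_{20}\|^2+\xi_0^2\,H_{00}^2 .$$

Here $H$ is the Hessian of $V$ on a constant background $C$ or $S$, split into spin blocks. The first average is independent of $z$, and the second is independent of $y$. The three vertices contribute as follows:

- The $x$ term has $H_{20}\ne0$ and $H_{00}=0$ on both backgrounds.
- The $y$ term has only $H_{22}$, which is non-zero.
- The $z$ term has $H_{00}\ne0$.

Set x = 1 and fix $-\xi_0/\xi_2$ large, before choosing $u$ and $v$. The two averages are quadratic polynomials in $y$ and in $z$ respectively. Each is negative at zero and positive at infinity, so each has a simple real root. Scaling $(x,y,z)$ by a large $t$ as above gives $B=0$, with a non-degenerate Jacobian in $(v,y,z)$.

Lemma 1 applies once more, and the proof of the Theorem is complete. ∎

## 9. Conclusions

In every even dimension, local gravity can be made finite at every super-renormalizable order. The infinities of higher loops need not be avoided by adding derivatives, because the lower couplings can cancel them. At the threshold N = d+2, large cubic vertices take over the role of the usual killers. The vanishing of all beta functions, which Ref. [1] requires before the dilaton is introduced, is thus available with d+2 derivatives.

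The result is a perturbative existence theorem, and we have not computed the values of the tuned couplings. The models contain massive ghosts and dimensionful parameters. We make no claim about their unitarity, or about total derivative terms in the local trace anomaly.

At N = d every loop order diverges by power counting, and there are no terms of higher weight to serve as killers. Whether an exceptional pure gravity of that order can be finite for some d ≥ 6, as asked at one loop in [1], remains open.
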